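# Species sampling priors through a shared finite index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mena, Merkatas, Nicoleris and Rodríguez showed that one draw from a proper species sampling process (SSP) can be generated from a finite random measure. Their construction needs a new measure for each observation. We prove that a single finite measure, with a deterministically bounded number of atoms, can serve an entire sample of size $n$, while the sample remains exactly i.i.d. from the realized SSP. Hence every SSP mixture for $n$ observations is exactly a finite mixture. We then study how many components are needed. For a class of normalized completely random measures, the least expected number has the order of the expected occupancy of a sample of size $n^2$. We determine it up to an additive $O(n^{-1/2})$ for the Dirichlet process, and up to a factor $1+o(1)$ for the Pitman–Yor process with discount $\sigma$. For these two priors, the least deterministic number is asymptotic to $n$ and of order $n^{1+\sigma}$, respectively.

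## 1 Introduction

Infinite mixtures are usually made finite in one of two ways. The first replaces the mixing measure by a finitely supported one and accepts an error. Examples include stick-breaking truncations (Ishwaran and James, 2001; Arbel et al., 2019) and finite priors with exchangeable weights (Lijoi et al., 2020; Nguyen et al., 2020). The second keeps the model exact and attaches an auxiliary variable to each observation, as in slice sampling (Walker, 2007; Kalli et al., 2011). This paper shows that one finite mixing measure and exactness can be had together, and quantifies the cost.

Let $G_0$ be a diffuse probability measure on a Polish space $(\mathsf X,\mathcal B)$. A proper SSP (Pitman, 1996) is a random measure
$$
G=\sum_{j\ge1}w_j\delta_{\theta_j},\qquad w_j\ge0,\qquad \sum_jw_j=1,\qquad \theta_j\overset{\rm iid}\sim G_0,
$$
whose weights $\boldsymbol w$ are independent of its atoms $\boldsymbol\theta$. The class contains the Dirichlet process (DP), the Pitman–Yor process (PY) and the homogeneous normalized completely random measures (CRMs). We write $c_n$ for the number of distinct values among $n$ draws, and EPPF for the exchangeable partition probability function.

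The closest result to ours is Theorem 2.1 of Mena et al. (2026b), which also appears in Mena et al. (2026a). It gives an almost surely finite index $K$, with conditional probabilities $p_k$, and measures $G_k^\star$ on the first $k$ atoms, such that
$$
G=\sum_kp_kG_k^\star. \tag{1}
$$
A draw from $G_K^\star$ is therefore a draw from the realized $G$. As those authors explain, this concerns one observation: reusing $K$ for a second generally changes the joint law, so $K$ is not the order of a finite mixture. They also show that, under their geometric schedule, the PY index has infinite mean when $\sigma\ge1/2$.

We extend their two-stage sampling rule from one observation to $n$, for every proper SSP. The index is shared by the sample and bounded by a constant. With high probability, the finite measure is also close to $G$ in total variation. The averaging identity (1) cannot be retained with nonnegative coefficients when $n\ge2$, and we show that an arbitrarily small negative part restores it.

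The proofs draw on several existing ideas. The existence argument uses the Jacobian of the power-sum map, studied by Ursell (1959) and Acevedo et al. (2023). Moment lower bounds for a number of classes go back to Harris (1959); see also Mao and Lindsay (2007) and Wu and Yang (2019). Hackmann and Kuznetsov (2016) used Gauss quadrature to match moments of Lévy processes. Our explicit constructions apply quadrature to the latent-variable representation of James et al. (2009) and to the regenerative stick-breaking of Gnedin and Pitman (2005).

Section 2 proves the representation, Section 3 gives its optimal size, and Section 4 records the consequences for inference. The remaining proofs are in Supplements A and B.

## 2 Exact representation with a shared index

A *finite SSP* is a measure $G^\star=\sum_{j\le K}w_j^\star\delta_{\theta_j^\star}$ with $K<\infty$ almost surely, whose atoms are i.i.d. from $G_0$ given $(K,\boldsymbol w^\star)$. Call it *$n$-exact* for $G$ if
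$$
\mathbb E\,(G^\star)^{\otimes n}=\mathbb E\,G^{\otimes n}.
$$
For a probability sequence $v$, let $\pi_n(v)$ be the law of the partition of $\{1,\dots,n\}$ generated by $n$ independent labels with law $v$. Given its partition, a sample from an SSP has i.i.d. $G_0$ distinct values. So $n$-exactness is equivalent to $\mathbb E\pi_n(\boldsymbol w^\star)=\mathbb E\pi_n(\boldsymbol w)$.

**Theorem 2.1 (Shared-index representation).** *Let $G$ be a proper SSP in a fixed enumeration, and let $n\ge1$ and $0<\varepsilon<1$. There is a constant $N<\infty$ for which one can construct, on an extension of the probability space, an index $K\le N$, probabilities $w_1^\star,\dots,w_K^\star$, distinct labels $\iota_1,\dots,\iota_K$ and labels $J_1,\dots,J_n$ with the following properties. The measure $G^\star=\sum_{j\le K}w_j^\star\delta_{\theta_{\iota_j}}$ is a finite SSP, and $\boldsymbol Y=(\theta_{J_1},\dots,\theta_{J_n})$ satisfies, for every $A\in\mathcal B^{\otimes n}$,*
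$$
\mathbb P(\boldsymbol Y\in A\mid\boldsymbol w,\boldsymbol\theta)=G^{\otimes n}(A),\qquad
\mathbb P(\boldsymbol Y\in A\mid K,G^\star)=(G^\star)^{\otimes n}(A). \tag{2}
$$
*In particular, $G^\star$ is $n$-exact. With probability at least $1-\varepsilon$, we have $\iota_j=j$ for all $j\le K$ and $d_{\rm TV}(G,G^\star)\le\varepsilon$.*

*Conversely, every $n$-exact finite SSP can be realized on the atoms $\boldsymbol\theta$ so that (2) holds.*

*Proof.* Let $\Delta$ be the set of probability sequences with the total-variation metric. Let $\Delta_N$ be its compact subset of sequences supported on $\{1,\dots,N\}$.

*Absorbing the tail.* We claim that each $w\in\Delta$ is a limit of finitely supported $v\in\Delta$ with $\pi_n(v)=\pi_n(w)$. We may assume that $w$ has infinite support. Its positive entries then take infinitely many values, so we can choose $n$ entries with distinct positive values $x^0=(x_1^0,\dots,x_n^0)$.

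The map $F(x)=(\sum_ix_i^r)_{r=1}^n$ has Jacobian $n!\prod_{i<l}(x_l-x_i)$ and is therefore invertible near $x^0$. The vector $e_k=(\sum_{j>k}w_j^r)_{r=1}^n$ tends to zero. For large $k$, the equation $F(x)=F(x^0)+e_k$ thus has a positive solution $x^k$, and $x^k\to x^0$.

Delete the entries of $w$ beyond $k$ and replace $x^0$ by $x^k$. The resulting sequence $v$ has the same power sums of orders $1,\dots,n$ as $w$. In particular $v\in\Delta_k$, and $v\to w$ as $k\to\infty$. By inclusion–exclusion, each coordinate of $\pi_n$ is a polynomial in these power sums. This proves the claim.

*Bounding the index.* The set
$$
\{(w,v)\in\Delta\times\Delta_N:\ \pi_n(v)=\pi_n(w),\ d_{\rm TV}(v,w)\le\varepsilon/(2n)\}
$$
is closed. Since $\Delta_N$ is compact, its projection $E_N\subset\Delta$ is closed, and the lexicographically smallest admissible $v=s_N(w)$ is a Borel function on $E_N$. By the claim, $E_N\uparrow\Delta$. Choose $N_0$ so that $E=\{\boldsymbol w\in E_{N_0}\}$ has probability at least $1-\varepsilon/2$.

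Suppose that $\mathbb P(E^c)>0$. The theorem of Richter (1957) states that the expectations of finitely many integrable functions are reproduced by some finitely supported probability measure. Apply it to $\pi_n$ under the law of $\boldsymbol w$ given $E^c$, and then apply the claim to each support point. This gives $N\ge N_0$ and a law $Q$ on $\Delta_N$ with
$$
\int\pi_n\,dQ=\mathbb E\{\pi_n(\boldsymbol w)\mid E^c\}. \tag{3}
$$
If $\mathbb P(E^c)=0$, take $N=N_0$.

*Coupling the labels.* On $E$, put $\boldsymbol w^\star=s_{N_0}(\boldsymbol w)$. The laws $\boldsymbol w^{\otimes n}$ and $(\boldsymbol w^\star)^{\otimes n}$ are within distance $\varepsilon/2$ and give equal mass to each partition. Couple them maximally within each partition. The resulting label vectors $\boldsymbol J$ and $\boldsymbol J^\star$ always generate the same partition, and they differ with conditional probability at most $\varepsilon/2$.

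On $E^c$, draw $\boldsymbol J\sim\boldsymbol w^{\otimes n}$. Then draw $(\boldsymbol w^\star,\boldsymbol J^\star)$ from $Q(dv)\,v^{\otimes n}$, conditioned on $\boldsymbol J^\star$ generating the same partition as $\boldsymbol J$. By (3), this pair has law $Q(dv)\,v^{\otimes n}$ given $E^c$.

Altogether, $\boldsymbol J\mid\boldsymbol w\sim\boldsymbol w^{\otimes n}$ and $\boldsymbol J^\star\mid\boldsymbol w^\star\sim(\boldsymbol w^\star)^{\otimes n}$.

*Attaching the atoms.* Let $K$ be the last label with $w_K^\star>0$. If $\boldsymbol J=\boldsymbol J^\star$, put $\iota_j=j$. Otherwise put $\iota_{J_i^\star}=J_i$, and give the remaining $j\le K$ the smallest unused labels.

All these variables, together with $\boldsymbol w$, are independent of $\boldsymbol\theta$. This gives the first identity in (2). Given them, the atoms $\theta_j^\star=\theta_{\iota_j}$ are i.i.d. from $G_0$. Hence $G^\star$ is a finite SSP, and further conditioning on its atoms does not change the law of $\boldsymbol J^\star$ given $(K,\boldsymbol w^\star)$. Since $Y_i=\theta^\star_{J_i^\star}$, the second identity follows. The closeness statement holds on $E\cap\{\boldsymbol J=\boldsymbol J^\star\}$.

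For the converse, repeat the last two steps with $E$ empty, using the prescribed law of $(K,\boldsymbol w^\star)$ in place of $Q$. ∎

For $n=1$, the identities (2) are the two-stage sampling property of Mena et al. (2026b). The next result describes what becomes of (1) for larger samples.

**Proposition 2.2 (The averaging identity).** *Let $n\ge2$, and suppose that $G$ has infinitely many atoms with positive probability.*

*(a) No $n$-exact finite SSP satisfies $\mathbb E\{G^\star(A)\mid G\}=G(A)$ for all $A$. No finite SSP is exact for every sample size.*

*(b) For each realization of $G$ and each $\varepsilon>0$, there are probability measures $G_k^\star$ on the first $k$ atoms and real numbers $p_k$ such that $\sum_k|p_k|\le1+\varepsilon$ and $G^{\otimes n}=\sum_kp_k(G_k^\star)^{\otimes n}$.*

*Proof.* (a) The two conditions would give
$$
\mathbb E\{G^\star(A)-G(A)\}^2=\mathbb EG^\star(A)^2-\mathbb EG(A)^2=0.
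$$
Using a countable generating algebra, we would get $G^\star=G$ almost surely. Exactness for all sample sizes would make $G^\star$ and $G$ equal in law, by uniqueness in de Finetti's theorem. Both conclusions contradict the finiteness of $G^\star$.

(b) Put $R_k=\sum_{j>k}w_j$. Choose labels $k_0,k_1,\dots$ with $k_{i+1}>k_i+n$ and $\sum_iR_{k_i}\le\delta<1$. Let $T_i$ be the normalized restriction of $G$ to its first $k_i$ atoms. Then $T_{i+1}=(1-t_i)T_i+t_iF_i$, where $t_i\le R_{k_i}$ and $F_i$ is a probability measure on the first $k_{i+1}$ atoms. With $\ell_0,\dots,\ell_n$ the Lagrange polynomials for the nodes $l/n$,
$$
T_{i+1}^{\otimes n}-T_i^{\otimes n}=\sum_{l=0}^n\{\ell_l(t_i)-\ell_l(0)\}\{(1-l/n)T_i+(l/n)F_i\}^{\otimes n}.
$$
The absolute values of the coefficients sum to at most $C_nt_i$, where $C_n$ depends only on $n$. Assign the $l$th term to index $k_{i+1}+l$, assign $T_0^{\otimes n}$ to index $k_0$, and set all other $p_k$ to zero. Sum over $i$ and take $\delta\le\varepsilon/C_n$. ∎

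## 3 Size of the shared index

Let $\mathcal M_n$ be the infimum of $\mathbb E(K)$ over all $n$-exact finite SSPs. Let $\mathcal N_n$ be the least $N$ for which one of them has $K\le N$ almost surely. Both quantities are nondecreasing in $n$, and both are finite by Theorem 2.1. Here $K$ counts components; the original labels $\iota_j$ need not be bounded.

Let $\mu$ be a finite measure on $(0,\infty)$ with infinite support and finite moments. Its $q$-point *Gauss rule* $\sum_{i\le q}\lambda_i\delta_{x_i}$ has positive weights and agrees with $\mu$ on polynomials of degree at most $2q-1$. The nodes are the zeros of the $q$th orthogonal polynomial, and they lie in the interior of the convex hull of the support (Szegő, 1975, Sections 3.3–3.4). Write
$$
\mu^{[q]}=\sum_{i\le q}\frac{\lambda_i}{x_i}\delta_{x_i},\qquad L_q(\mu)=\sum_{i\le q}\frac{\lambda_i}{x_i}.
$$
Thus $\mu^{[q]}$ has finite mass $L_q(\mu)$, and it shares its moments of orders $1,\dots,2q$ with the possibly infinite measure $x^{-1}\mu(dx)$.

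### 3.1 A lower bound for every SSP

The *structural distribution* $\mu$ of $G$ is defined by $\int h\,d\mu=\mathbb E\sum_jw_jh(w_j)$.

**Theorem 3.1 (Lower bounds).** *Every proper SSP satisfies $\mathcal M_n\ge\frac14\mathbb E(c_{n^2})$. If its structural distribution $\mu$ has infinite support, then also $\mathcal M_{2q}\ge L_q(\mu)$.*

The proof is in Supplement A.1.

### 3.2 Normalized completely random measures

Let $G$ be the normalization of a CRM with intensity $\rho(dx)G_0(d\theta)$, where $\rho$ has infinite mass and $\int\min(1,x)\rho(dx)<\infty$. Let $T$ be the total mass of the CRM, and put
$$
\Psi(u)=\int(1-e^{-ux})\rho(dx),\qquad \mu_u(dx)=xe^{-ux}\rho(dx),\qquad q=\lceil n/2\rceil.
$$
Let $P_u$ be the law of a Poisson configuration $\boldsymbol y=(y_1,\dots,y_K)$ with the finite intensity $\mu_u^{[q]}$.

**Theorem 3.2 (An explicit construction of optimal order).** *The measure*
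$$
\frac{u^{n-1}e^{-\Psi(u)}}{\Gamma(n)}\Big(\sum_jy_j\Big)^n\,du\,P_u(d\boldsymbol y),\qquad u>0, \tag{4}
$$
*is a probability law. Under it, the weights $w_j^\star=y_j/\sum_ly_l$ define an $n$-exact finite SSP.*

*Suppose also that $\rho$ has a density for which $x^{1+\tau}e^{\gamma x}\rho(x)$ is nondecreasing, for some $\tau\in[0,1)$ and $\gamma\ge0$. Then, with $C$ independent of $n$,*
$$
\tfrac14\mathbb E(c_{n^2})\le\mathcal M_n\le\mathbb E(K)\le C\,\mathbb E(c_{n^2}).
$$

The condition covers the gamma, stable, inverse-Gaussian and generalized gamma CRMs, and their finite superpositions. Supplement A.2 contains the proof.

### 3.3 Dirichlet and Pitman–Yor priors

For these priors, a more refined construction attains the quadrature bound of Theorem 3.1 asymptotically. Let $\psi$ be the digamma function and $H_q=\sum_{j\le q}1/j$.

**Theorem 3.3 (Least expected index).** *For the DP with concentration $\alpha>0$,*
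$$
\mathcal M_n=2\alpha\log(n/2)-\alpha\{\psi(1)+\psi(\alpha)\}+O(n^{-1/2}). \tag{5}
$$
*For the PY process with discount $\sigma\in(0,1)$ and strength $\alpha>-\sigma$,*
$$
\mathcal M_n\sim\frac{\Gamma(1-\sigma)\Gamma(\alpha+1)}{\sigma\,\Gamma(\alpha+\sigma)}\Big(\frac n2\Big)^{2\sigma}. \tag{6}
$$

A deterministic number of components is more expensive.

**Theorem 3.4 (Least deterministic index).** *For the DP, with $q=\lceil n/2\rceil$,*
$$
n\le\mathcal N_n\le\Big\lceil\big(\sqrt n+\sqrt{\alpha H_q}\big)^2\Big\rceil,
$$
*so $\mathcal N_n\sim n$. For the PY process with $\sigma\in(0,1)$, the ratio $\mathcal N_n/n^{1+\sigma}$ is bounded above and below by positive constants.*

Supplement B proves both theorems by explicit constructions.

**Example 3.5 (Paired weights).** The paired prior of Mena et al. (2026b) splits each DP weight equally between two atoms. Applying the same split to an $n$-exact finite SSP for the DP gives one for the paired prior, with twice as many atoms. The split also rescales the structural distribution by $1/2$, which doubles $L_q$. Hence $\mathcal M_n$ for the paired prior is twice the expression in (5).

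## 4 Posterior inference and numerical considerations

Suppose that $x_i\mid Y_i\sim f(\cdot\mid Y_i)$ independently, where the $Y_i$ are i.i.d. from the mixing measure.

**Corollary 4.1 (Exact finite mixtures).** *Let $G^\star$ be $(n+r)$-exact for $G$, with $r\ge0$. For every kernel $f$, the two mixture models give the same law to $x_1,\dots,x_n$ and the same posterior to $Y_1,\dots,Y_n$. They also give the same predictive law to $r$ further observations. For bounded measurable $h$, the first $r$ posterior moments of $\int h\,dG$ and $\int h\,dG^\star$ agree.*

*Proof.* The joint law of $(Y_i,x_i)_{i\le n+r}$ is the same in both models. In either model, the $s$th posterior moment equals $\mathbb E\{h(Y_{n+1})\cdots h(Y_{n+s})\mid x_1,\dots,x_n\}$. ∎

The bounds are already close at moderate sample sizes. For the DP with $\alpha=1$ and $n=2q$, Supplement B.3 gives
$$
2H_q\le\mathcal M_n\le H_m+H_q+\log(1+q/m)\qquad\text{for every integer }m\ge1.
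$$
The table uses $m=5,16,50$, respectively, with the bounds rounded outward.

| $n$ | $\mathbb E(c_n)$ | Bounds on $\mathcal M_n$ | Bounds on $\mathcal N_n$ |
|---:|---:|---:|---:|
| 100 | 5.19 | 8.99–9.19 | 100–147 |
| 1,000 | 7.49 | 13.58–13.65 | 1,000–1,172 |
| 10,000 | 9.79 | 18.18–18.21 | 10,000–10,613 |

## 5 Discussion

At a fixed sample size, every proper SSP mixture is a finite mixture with a suitable prior on its weights. That prior must depend on $n$ when $G$ has infinitely many atoms. For the CRMs in Theorem 3.2 and for the PY process, the expected number of components needed for $n$ observations is comparable to the number of species seen in $n^2$ observations.

Three questions remain open. Theorem 2.1 gives no explicit value of $N$ for an arbitrary weight law. We have not identified a leading constant for $\mathcal N_n$ in the PY case. Finally, our results concern representation size, and the mixing of samplers built on these priors would need its own analysis.

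## Supplement A: Quadrature bounds

We write $(a)_r$ and $a^{\underline r}$ for rising and falling factorials, and $\sum^{\ne}$ for a sum over distinct positive labels $j_1,\dots,j_k$.

### A.1 Lower bounds

We first recall a classical extremal property of Gauss rules.

**Lemma A.1.** *If a measure $\mu'$ on $(0,\infty)$ has the same moments of orders $0,\dots,2q-1$ as $\mu$, then*
$$
\int\frac{\mu'(dx)}{x+t}\ge\sum_i\frac{\lambda_i}{x_i+t},\qquad t\ge0.
$$

*Proof.* Let $P(x)=\prod_i(x-x_i)$. The function $\{1-P(x)^2/P(-t)^2\}/(x+t)$ is a polynomial of degree $2q-1$. It is at most $1/(x+t)$ on $(0,\infty)$, with equality at the nodes. Integrate it against $\mu'$. ∎

*Proof of Theorem 3.1.* The probability that $r$ draws coincide is $\mathbb E\sum_jw_j^r$. Hence $n$-exactness implies
$$
\mathbb E\sum_jf(w_j^\star)=\mathbb E\sum_jf(w_j) \tag{S.1}
$$
for every polynomial $f$ of degree at most $n$ with $f(0)=0$.

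For $n=2q$, the structural distribution $\mu^\star$ of $G^\star$ therefore matches $\mu$ up to order $2q-1$. Since $\mathbb E(K)\ge\int x^{-1}\mu^\star(dx)$, Lemma A.1 gives the second bound.

For the first bound, use the Fejér polynomial
$$
F(x)=\prod_{j=1}^n\Big(1-\frac{x}{\sin^2\{j\pi/(n+1)\}}\Big),\qquad
F(\sin^2\varphi)=\frac{\sin^2\{(n+1)\varphi\}}{(n+1)^2\sin^2\varphi}.
$$
The second form shows that $F\ge0$ on $[0,1]$, that $-F'(0)=n(n+2)/3$, and that $F(x)\le1/4$ for $4/(n+1)^2\le x\le1$. For smaller $x\ge0$, every factor in the product lies in $[0,1]$, so $F(x)\le e^{xF'(0)}\le e^{-n^2x/3}$. Therefore, on $[0,1]$,
$$
1\ge1-F(x)\ge\tfrac14\min(1,n^2x)\ge\tfrac14\{1-(1-x)^{n^2}\}.
$$
Apply (S.1) with $f=1-F$. The left side is at most $\mathbb E(K)$, and the right side is at least $\frac14\mathbb E(c_{n^2})$. ∎

### A.2 Proof of Theorem 3.2

*Exactness.* Put $\kappa_r(u)=\int x^re^{-ux}\rho(dx)$, and fix a partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_k$. Let $(s_j)$ be the jumps of the CRM. The multivariate Mecke formula (Last and Penrose, 2017, Theorem 4.4) gives
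$$
\mathbb E\Big(e^{-uT}\sum\nolimits^{\ne}\prod_is_{j_i}^{n_i}\Big)=e^{-\Psi(u)}\prod_i\kappa_{n_i}(u). \tag{S.2}
$$
Integrating (S.2) against $u^{n-1}du/\Gamma(n)$ yields the EPPF of $G$.

The measure $\mu_u^{[q]}$ has moments $\kappa_r(u)$ for $1\le r\le n$. So the same formula gives, for $h\ge0$,
$$
\int h(K-k)\sum\nolimits^{\ne}\prod_iy_{j_i}^{n_i}\,P_u(d\boldsymbol y)=\prod_i\kappa_{n_i}(u)\int h(K)\,dP_u. \tag{S.3}
$$
The factor $(\sum_jy_j)^n$ in (4) cancels the normalization of $\boldsymbol w^\star$. Taking $h=1$ in (S.3) shows that each partition receives the same mass under (4) as under $G$. Summing over partitions shows that (4) has total mass one.

By (S.3), given $u$ and the partition, the number of unoccupied atoms is Poisson with mean $L_q(\mu_u)$. Summing (S.2) over partitions shows that $u$ has density $u^{n-1}\mathbb E(T^ne^{-uT})/\Gamma(n)$. This is the law of $U=Z/T$, where $Z\sim\mathrm{Gamma}(n,1)$ is independent of $T$. Thus
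$$
\mathbb E(K)=\mathbb E(c_n)+\mathbb EL_q(\mu_U). \tag{S.4}
$$

*The smallest node.* Under the additional assumption, $\mu_u$ has a nondecreasing density $h$ with respect to the gamma law $\mu_0$ with shape $1-\tau$ and rate $u+\gamma$. This density is positive, because $\rho$ has infinite mass near zero.

Let $x_1$ be the smallest Gauss node of $\mu_u$, and put $\ell(x)=\prod_{i>1}(x-x_i)$. Then $\int(x-x_1)\ell^2h\,d\mu_0=0$. Since $(x-x_1)\{h(x)-h(x_1)\}\ge0$, it follows that $\int(x-x_1)\ell^2\,d\mu_0\le0$.

Evaluate the last integral by the Gauss rule of $\mu_0$. As $\ell$ cannot vanish at all $q$ nodes, one of them is at most $x_1$. These nodes are the zeros of the Laguerre polynomial ${}_1F_1(-q;1-\tau;(u+\gamma)x)$, so their reciprocals sum to $q(u+\gamma)/(1-\tau)$. Hence
$$
x_1\ge t:=\frac{1-\tau}{q(u+\gamma)}.
$$

*Comparison with occupancy.* Let $\phi(s)=\int sx(1+sx)^{-1}\rho(dx)$. This function is increasing and concave, and it vanishes at zero. Lemma A.1 gives
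$$
L_q(\mu_u)\le2\sum_i\frac{\lambda_i}{x_i+t}\le2\phi(1/t).
$$
By Jensen's inequality in $Z$ and concavity,
$$
\mathbb EL_q(\mu_U)\le\frac2{1-\tau}\{\mathbb E\phi(n^2/T)+\phi(n\gamma)\}.
$$
For $\gamma>0$, concavity also gives $\phi(n\gamma)\,\mathbb E\min\{1,(\gamma T)^{-1}\}\le\mathbb E\phi(n^2/T)$. Finally, the Mecke formula and Bernoulli's inequality yield
$$
\mathbb E(c_{n^2})=\mathbb E\int\{1-(1+x/T)^{-n^2}\}\rho(dx)\ge\mathbb E\phi(n^2/T).
$$
Substitution in (S.4), together with Theorem 3.1, completes the proof. ∎

## Supplement B: Dirichlet and Pitman–Yor constructions

Let $0\le\sigma<1$, with $\sigma=0$ denoting the DP, and let $q=\lceil n/2\rceil$. Put
$$
[b]_k=\prod_{i=0}^{k-1}(b+i\sigma),\qquad d_q=\frac{q!}{(1-\sigma)_q},\qquad g_r(a)=\frac{(a+\sigma)_r}{(a)_r},\qquad \beta_a=\mathrm{Beta}(1-\sigma,a+\sigma).
$$
The $\mathrm{PY}(\sigma,\alpha)$ process has structural distribution $\beta_\alpha$ and EPPF (Pitman, 1996)
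$$
\frac{[\alpha+\sigma]_{k-1}}{(\alpha+1)_{n-1}}\prod_{i=1}^k(1-\sigma)_{n_i-1}. \tag{S.5}
$$

### B.1 Two quadrature sums

**Lemma B.1.** *Let $\Lambda=L_q\{\mathrm{Gamma}(1-\sigma,1)\}$. For $\sigma>0$ and $a>-\sigma$,*
$$
\Lambda=\frac{d_q-1}\sigma,\qquad L_q(\beta_a)=\frac{d_q\,(a+\sigma)_q}{\sigma\,(a+1)_{q-1}}-\frac a\sigma.
$$
*For $\sigma=0$, we have $\Lambda=H_q$ and $L_q(\beta_a)=aH_q+\sum_{j=0}^{q-1}a/(a+j)$.*

*Proof.* Normalize the orthogonal polynomial by $P(0)=1$. Exactness of the Gauss rule gives $L_q(\mu)=\int\{1-P(x)\}x^{-1}\mu(dx)$. In the two cases, $P$ is the Laguerre polynomial ${}_1F_1(-q;1-\sigma;x)$ and the Jacobi polynomial ${}_2F_1(-q,q+a;1-\sigma;x)$. For $\sigma,a\ne0$, termwise integration gives
$$
\sigma\Lambda={}_2F_1(-q,-\sigma;1-\sigma;1)-1,\qquad
\frac\sigma aL_q(\beta_a)={}_3F_2(-q,q+a,-\sigma;1-\sigma,a;1)-1.
$$
The Chu–Vandermonde and Pfaff–Saalschütz identities evaluate these two series as $d_q$ and $d_qg_q(a)$. The remaining cases follow by continuity of the finite sums. ∎

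### B.2 Finite replacements for part of the mass

Let $\boldsymbol u=(u_1,u_2,\dots)$ be random nonnegative weights with *residual* $u_0=1-\sum_{j\ge1}u_j\ge0$. The *size* of $\boldsymbol u$ is its number of positive entries, excluding the residual. For $n_0,k\ge0$ and $n_1,\dots,n_k\ge1$, put $r=n_0+\dots+n_k$ and
$$
\Phi(n_0;n_1,\dots,n_k)=\mathbb E\Big(u_0^{n_0}\sum\nolimits^{\ne}\prod_{i=1}^ku_{j_i}^{n_i}\Big).
$$
This is the probability of a specified *configuration* of $r$ draws from $(u_0,u_1,\dots)$, in which $n_0$ given draws select label zero and the others form a given partition.

For $a,b>0$, say that $\boldsymbol u$ has *type $(a,b)$* if, whenever $r\le n$,
$$
\Phi(n_0;n_1,\dots,n_k)=\frac{(a)_{n_0}[b]_k}{(a+b)_r}\prod_{i=1}^k(1-\sigma)_{n_i-1}. \tag{S.6}
$$
By (S.5), the $\mathrm{PY}(\sigma,b)$ weights multiplied by an independent $\mathrm{Beta}(b,a)$ variable have this type. The right side of (S.6) is therefore a consistent family of probabilities. To verify (S.6), it suffices to check proportionality at $r=n$.

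**Lemma B.2 (Composition).** *Let $\boldsymbol u$ and $\boldsymbol u'$ be independent, of types $(a,b)$ and $(a+b,b')$. Then the entries $u_j'$ and $u_0'u_j$, $j\ge1$, together have type $(a,b+b')$.*

*Proof.* The new residual is $u_0'u_0$. Sum over the set $S$ of blocks assigned to entries of $\boldsymbol u$. The factor $(a+b)_{n_0+\sum_{i\in S}n_i}$ appears in the numerator of (S.6) for $\boldsymbol u'$ and in the denominator for $\boldsymbol u$, so it cancels. The claim follows from Vandermonde's identity $\sum_s\binom ks[b]_s[b']_{k-s}=[b+b']_k$. ∎

**Lemma B.3 (Finite sequences of given type).** *For $a,b>0$, there are almost surely finite sequences with the following types and expected sizes.*

*(i) For $\sigma>0$: type $(a,b)$ and expected size $(b/\sigma)\{d_qg_n(a+b)-1\}$.*

*(ii) For $\sigma>0$: type $(a,\sigma)$ and expected size $d_qg_q(a)-1$.*

*(iii) For $\sigma=0$: type $(a,b)$ and expected size $\int_a^{a+b}\{H_q+\sum_{j=0}^{q-1}(t+j)^{-1}\}\,dt$.*

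*Proof.* (i) Let $y_1,y_2,\dots$ be i.i.d. from $\Lambda^{-1}\mathrm{Gamma}(1-\sigma,1)^{[q]}$. Then $\mathbb Ey_1^s=(1-\sigma)_{s-1}/\Lambda$ for $1\le s\le n$. Independently take $y_0\sim\mathrm{Gamma}(a,1)$ and a count $M$. Put $W=\sum_{j=0}^My_j$, tilt the joint law by $W^n/\mathbb EW^n$, and set $u_j=y_j/W$ for $j\le M$.

The tilted probability of a configuration of $n$ draws, jointly with $M=m$, is
$$
\frac{\mathbb P(M=m)\,m^{\underline k}}{\Lambda^k\,\mathbb EW^n}\,(a)_{n_0}\prod_{i=1}^k(1-\sigma)_{n_i-1}, \tag{S.7}
$$
where $\mathbb P$ and $\mathbb E$ refer to the untilted law. Let $M$ be Poisson with random mean $\sigma\Lambda Z$, where $Z\sim\mathrm{Gamma}(b/\sigma,1)$. Then $\mathbb EM^{\underline k}=\Lambda^k[b]_k$, and summing (S.7) over $m$ gives (S.6).

By (S.7), the tilted mean of $M$ given the configuration is
$$
k+\frac{\mathbb EM^{\underline{k+1}}}{\mathbb EM^{\underline k}}=k+\Lambda(b+k\sigma)=\frac{d_q(b+k\sigma)-b}{\sigma}.
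$$
Under (S.6), draw $r+1$ opens a new block with probability $(b+k\sigma)/(a+b+r)$. After $n$ draws, $b+k\sigma$ therefore has mean $b\,g_n(a+b)$. This gives the expected size.

(ii) Let $\nu_a=a^{-1}\beta_a^{[q]}$, a finite measure on $(0,1)$. For $0\le\sigma<1$ and $1\le s\le r\le n$, the beta integral gives
$$
\int v^s(1-v)^{r-s}\nu_a(dv)=\frac{(1-\sigma)_{s-1}(a+\sigma)_{r-s}}{(a)_r}. \tag{S.8}
$$
Write $1-(1-v)^r=\sum_{j<r}v(1-v)^j$. Then (S.8) and telescoping give
$$
1+\sigma\int\{1-(1-v)^r\}\nu_a(dv)=g_r(a).
$$
By Lemma B.1, the measure $\sigma\nu_a$ has mass $\lambda=d_qg_q(a)-1$.

Break a unit stick as follows. At each step, stop with probability $1/(1+\lambda)$. Otherwise break off a fraction of what remains, drawn from $\sigma\nu_a/\lambda$. The pieces form $\boldsymbol u$, whose expected size is $\lambda$.

Write $\Phi^{(i)}$ for $\Phi$ with block $i$ deleted. Conditioning on the first step gives
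$$
(1+\lambda)\Phi=\mathbf 1\{k=0\}+\sigma\int\Big\{(1-v)^r\Phi+\sum_{i=1}^kv^{n_i}(1-v)^{r-n_i}\Phi^{(i)}\Big\}\nu_a(dv).
$$
By the two preceding integrals, this is equivalent to
$$
(a+\sigma)_r\Phi=(a)_r\mathbf 1\{k=0\}+\sigma\sum_{i=1}^k(1-\sigma)_{n_i-1}(a+\sigma)_{r-n_i}\Phi^{(i)}.
$$
Induction on $k$ gives $(a+\sigma)_r\Phi=(a)_{n_0}\sigma^kk!\prod_i(1-\sigma)_{n_i-1}$. This is (S.6) with $b=\sigma$.

(iii) Take a Poisson process on $[a,a+b]\times(0,1)$ with intensity $dt\,\nu_t(dv)$. Start at time $a$ with no entries and residual one. At each point $(t,v)$, multiply the residual and all existing entries by $1-v$, and add the entry $v$. Lemma B.1 gives the expected size.

Let $\Phi_t$ refer to the state at time $t$. By (S.8), its forward equation is
$$
\frac{d\Phi_t}{dt}=-\sum_{j=0}^{r-1}\frac{\Phi_t}{t+j}+\sum_{i=1}^k\frac{(n_i-1)!\,(t)_{r-n_i}}{(t)_r}\Phi_t^{(i)},\qquad\Phi_a=\mathbf 1\{k=0\}.
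$$
Multiplying by the integrating factor $(t)_r$ and using induction on $k$, we obtain
$$
(t)_r\Phi_t=(a)_{n_0}(t-a)^k\prod_i(n_i-1)!.
$$
At $t=a+b$, this is (S.6). ∎

### B.3 Proof of Theorem 3.3

By monotonicity, we may assume $n=2q$. Theorem 3.1 gives $\mathcal M_n\ge L_q(\beta_\alpha)$. By Lemma B.1 and Stirling's formula, this lower bound has the asymptotics in (5) and (6). It remains to match it.

*Conditioning on an auxiliary sample.* The sequences in Lemma B.3 are smaller when $a$ is large, and we make $a$ large by conditioning. Draw a partition of $\{1,\dots,m\}$ from the prior, with $c=c_m$ blocks of sizes $m_1,\dots,m_c$. Put
$$
a=m-c\sigma,\qquad b=\alpha+c\sigma.
$$
By Pitman (1996, Corollary 20), the weights of $G$ are conditionally distributed, up to order, as
$$
(u_0D_1,\dots,u_0D_c,u_1,u_2,\dots). \tag{S.9}
$$
Here $\boldsymbol D\sim\mathrm{Dirichlet}(m_1-\sigma,\dots,m_c-\sigma)$, and $\boldsymbol u$ is a $\mathrm{PY}(\sigma,b)$ weight sequence multiplied by a $\mathrm{Beta}(b,a)$ variable. The three ingredients are independent.

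To sample from (S.9), first generate a configuration from $\boldsymbol u$, and then allocate the draws with label zero according to $\boldsymbol D$. The partition law of $n$ draws thus depends on $\boldsymbol u$ only through (S.6). Replacing $\boldsymbol u$ by any finite sequence of type $(a,b)$, independent of $\boldsymbol D$, gives an $n$-exact finite SSP. Its index is $c$ plus the size of that sequence.

*The DP.* Use Lemma B.3(iii) with $(a,b)=(m,\alpha)$. Then
$$
\mathbb E(K)=\sum_{j=0}^{m-1}\frac\alpha{\alpha+j}+\alpha H_q+\sum_{j=m}^{m+q-1}\log\Big(1+\frac\alpha j\Big).
$$
For $m\le q$, comparison with Lemma B.1 gives
$$
\mathbb E(K)-L_q(\beta_\alpha)\le\sum_{j=m}^{q-1}\Big(\frac\alpha j-\frac\alpha{\alpha+j}\Big)+\sum_{j=q}^{q+m-1}\frac\alpha j\le\frac{2\alpha^2}m+\frac{\alpha m}q.
$$
Taking $m=\lceil\sqrt q\,\rceil$ proves (5).

*The PY process.* Begin with a sequence of type $(a,\alpha+\sigma)$ from Lemma B.3(i). Compose it successively with sequences of types $(a+\alpha+i\sigma,\sigma)$, for $i=1,\dots,c-1$, from Lemma B.3(ii). By Lemma B.2, the result has type $(a,b)$. Since $g_r$ is decreasing on $(0,\infty)$ and $\alpha+\sigma>0$,
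$$
\mathbb E(K\mid c)\le c+(1+\alpha/\sigma)\,d_qg_n(a)+c\,d_qg_q(a).
$$

Put $h(a)=\Gamma(a)/\Gamma(a+\sigma)$. This function is decreasing and asymptotic to $a^{-\sigma}$. As $q\to\infty$, we have $d_q\sim\Gamma(1-\sigma)q^\sigma$ and $g_q(a)\sim h(a)q^\sigma$. With $C=2^\sigma(1+\alpha/\sigma)$, it follows that for each fixed $m$,
$$
\limsup_{q\to\infty}\frac{\mathcal M_{2q}}{q^{2\sigma}}\le\Gamma(1-\sigma)\,\mathbb E\{(c_m+C)\,h(m-\sigma c_m)\}. \tag{S.10}
$$

It remains to let $m\to\infty$. The variable $X_m=c_m+\alpha/\sigma$ increases by one with conditional probability $\sigma X_m/(\alpha+m)$. Its rising factorial moments therefore satisfy
$$
\mathbb E\{(X_{m+1})_s\}=\Big(1+\frac{s\sigma}{\alpha+m}\Big)\mathbb E\{(X_m)_s\},\qquad s=1,2.
$$
Consequently $\mathbb E(c_m)\sim Am^\sigma$, where $A=\Gamma(\alpha+1)/\{\sigma\Gamma(\alpha+\sigma)\}$, and $\mathbb E(c_m^2)=O(m^{2\sigma})$.

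For $0<\eta<1$, split the expectation in (S.10) according to whether $c_m\le\eta m$. It is at most
$$
\{\mathbb E(c_m)+C\}\,h\{(1-\eta)m\}+\frac{\mathbb E\{c_m(c_m+C)\}}{\eta m}\,h\{(1-\sigma)m\}.
$$
The first term tends to $A(1-\eta)^{-\sigma}$, and the second is $O(m^{\sigma-1})$. Letting $m\to\infty$ and then $\eta\downarrow0$ proves (6). ∎

### B.4 Proof of Theorem 3.4

We first replace the Poisson count in Lemma B.3(i) by a bounded one.

**Lemma B.4.** *For every $\zeta>0$, there is a count $M$ bounded by $N=\lceil(\sqrt n+\sqrt\zeta)^2\rceil$ such that $\mathbb EM^{\underline k}=\zeta^k$ for $0\le k\le n$.*

*Proof.* For $a>-1$, the $p$ Gauss nodes of $z^ae^{-z}dz$ are the eigenvalues of the symmetric tridiagonal matrix of the Laguerre recurrence. Its diagonal entries are $2i+a+1$ for $0\le i<p$, and its off-diagonal entries are $\sqrt{i(i+a)}$ for $1\le i<p$. In its quadratic form, use
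$$
2\sqrt{i(i+a)}\,|x_{i-1}x_i|\le\frac{i+a}{1+s}\,x_{i-1}^2+(1+s)\,i\,x_i^2,\qquad s\ge0.
$$
Taking a general $s$ for the lower bound and $s=0$ for the upper bound shows that every node $z$ satisfies
$$
\frac{s\,(a-ps)}{1+s}\le z\le4p+2a. \tag{S.11}
$$

Take $p=n$, $a=N-n$ and $s=\sqrt{\zeta/n}$. Then $a\ge ns^2+2ns$, so every node is at least $ns^2=\zeta$. Let $(z_i,\lambda_i)$ be the $n$-point Gauss rule of $z^ae^{-z}dz/N!$, and put $\mathbb P(Z=z_i)=\lambda_iz_i^n$. Exactness of the rule gives $\mathbb EZ^{-k}=(N-k)!/N!$ for $0\le k\le n$. In particular, this is a probability law. The count $M\mid Z\sim\mathrm{Binomial}(N,\zeta/Z)$ has the required factorial moments. ∎

*Upper bounds.* Use the tilted construction of Lemma B.3(i) with $y_0=0$. By (S.5) and (S.7) with $n_0=0$, it is $n$-exact whenever $\mathbb EM^{\underline k}$ is proportional to $\Lambda^k[\alpha+\sigma]_{k-1}$ for $1\le k\le n$. Tilting preserves any deterministic bound on $M$.

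For the DP, apply Lemma B.4 with $\zeta=\alpha H_q$.

For $\sigma>0$, draw $Z$ from the normalization of $\mathrm{Gamma}(1+\alpha/\sigma,1)^{[q]}$. Then draw $M$ from Lemma B.4 with $\zeta=\sigma\Lambda Z$. For $1\le k\le n$,
$$
\mathbb EM^{\underline k}\propto(\sigma\Lambda)^k(1+\alpha/\sigma)_{k-1}\propto\Lambda^k[\alpha+\sigma]_{k-1}.
$$
By (S.11), $Z\le4q+2\alpha/\sigma$. Since $\Lambda=O(n^\sigma)$, the count $M$ is bounded by a constant multiple of $n^{1+\sigma}$.

*Lower bounds.* Under either prior, all $n$ draws are distinct with positive probability. Hence $\mathcal N_n\ge n$.

Now let $\sigma>0$ and $n\ge4$, and consider an $n$-exact finite SSP with $K\le N$. Put $p=\lfloor n/4\rfloor$ and $m=n-2p$. Define a measure $\mu'$ on $(0,1]$ by
$$
\int f\,d\mu'=\frac1{\mathbb P(c_m=m)}\,\mathbb E\sum\nolimits^{\ne}w^\star_{j_1}\cdots w^\star_{j_{m+1}}f(w^\star_{j_{m+1}}).
$$
There are at most $N$ choices of $j_{m+1}$, so $\int x^{-1}\mu'(dx)\le N$.

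For $r\le2p-1$, the $r$th moment of $\mu'$ is a ratio of partition probabilities involving at most $m+r+1\le n$ draws. By (S.5), it equals
$$
\frac{(\alpha+m\sigma)(1-\sigma)_r}{(\alpha+m)_{r+1}}=\frac{\alpha+m\sigma}{\alpha+m}\int x^r\,\beta_{\alpha+m}(dx).
$$
Lemmas A.1 and B.1 now give
$$
N\ge\frac{\alpha+m\sigma}{\alpha+m}L_p(\beta_{\alpha+m})=\Big(m+\frac\alpha\sigma\Big)\{d_p\,g_p(\alpha+m)-1\}\ge(m-1)(d_p-1).
$$
Since $m\ge n/2$ and $d_p\sim\Gamma(1-\sigma)p^\sigma$, the right side is at least a positive constant times $n^{1+\sigma}$. ∎
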